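\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{\mathbf 1}

\begin{document}
\title{Chaining on convex hulls beyond Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a finite subset of a Banach space. In Hilbert space, Talagrand's functional satisfies $\gamma_2(\conv T)\le C\gamma_2(T)$. The first part of this paper extends the inequality in two directions. We prove it in a $2$-smooth space that is not isomorphic to a Hilbert space, which answers a question of Talagrand. We also prove $\gamma_q(\conv T)\le C_p\gamma_q(T)$ in $L_p$, where $1<p<2$ and $1/p+1/q=1$. The second part measures the failure of such inequalities. Sums along the branches of a tree show that $p$-smoothness is not sufficient for any $1<p\le2$. In $L_r$, $2<r<\infty$, the largest ratio $\gamma_2(\conv T)/\gamma_2(T)$ over sets of $N$ points is $(\log N)^{1/2-1/r+o(1)}$.
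\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} Primary: 46B09; Secondary: 60G15, 46B20, 41A46

\noindent\textbf{Key words and phrases:} generic chaining, convex hulls, smooth Banach spaces, summation on trees, metric entropy

\section{Introduction}

Let $T$ be a compact subset of a real Banach space $X$ and let $\alpha\ge1$. Talagrand's chaining functional is
\begin{equation}\label{gamma}
\gamma_\alpha(T):=\inf\,\sup_{x\in T}\sum_{n\ge0}2^{n/\alpha}\dist(x,S_n),
\end{equation}
where the infimum runs over all sequences of sets $S_n\subseteq X$ with $\#S_0=1$ and $\#S_n\le2^{2^n}$. Up to factors depending on $\alpha$, this agrees with the definition by admissible partitions in \cite{Ta}. Its growth under passage to the convex hull is measured by
\[
\Gamma_\alpha(X,N):=\sup\Big\{\frac{\gamma_\alpha(\conv T)}{\gamma_\alpha(T)}:\ T\subseteq X,\ 2\le\#T\le N\Big\}.
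\]
Throughout, $q$ is the exponent conjugate to $p$. A space is $p$-smooth if its modulus of smoothness is $O(t^p)$.

In a Hilbert space, $\gamma_2(T)$ is equivalent to the expected supremum of a linear Gaussian process, so $\Gamma_2$ is bounded \cite[Theorem 2.11.1]{Ta}. Talagrand asked whether the same holds in all $2$-smooth spaces \cite[Research Problem 2.11.3]{Ta}, and in the same section he raised the question for other powers of smoothness. For $p$-smooth spaces the relevant functional is $\gamma_q$, since no smaller index works even in $\ell_p$. The corresponding questions on covering numbers were treated in \cite{CKP,Ga,CS}.

Recently Zhang and Zhao \cite{ZZ} gave a negative answer in the $2$-smooth case. They proved
\begin{equation}\label{zz}
\Gamma_2(L_r[0,1],N)\ge c\,(\log N)^{1/4-1/(2r)},\qquad 2<r<\infty,
\end{equation}
and showed that a space with bounded $\Gamma_2$ has cotype $2+\eps$ for all $\eps>0$. They also record, and leave open, a further question of Talagrand: does the boundedness of $\Gamma_2$ characterize Hilbert space?
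\medskip

Our subject is therefore whether the convex hull inequality survives, at the critical index, outside Hilbert space. The first part of the paper shows that it does. We begin with the answer to the last question.

\begin{thm}\label{A}
Let $E$ be the space of real sequences $x$ with
\[
\|x\|_E^2:=\int_2^4\|x\|_{\ell_r}^2\,dr<\infty .
\]
Then $E$ is $2$-smooth and is not isomorphic to a Hilbert space. Nevertheless, there is a constant $C$ such that $\gamma_2(\conv T)\le C\gamma_2(T)$ for all finite $T\subseteq E$.
\end{thm}

Next, the classical $p$-smooth spaces with $p<2$ satisfy the inequality, in contrast to (\ref{zz}).

\begin{thm}\label{B}
Let $1<p<2$. For every measure $\mu$ and every finite $T\subseteq L_p(\mu)$,
\[
\gamma_q(\conv T)\le C_p\,\gamma_q(T).
\]
\end{thm}

Neither theorem follows from bounds on covering numbers. Already for $N$ unit vectors of $\ell_p$, the entropy sum of the convex hull exceeds its $\gamma_q$ functional by a factor of order $\log N$.

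Our method has a parallel in the work of Lifshits and Linde on Gaussian sums on trees \cite[Propositions 3.2 and 5.1]{LL}. They cut a process along the dyadic level sets of a weight, recover it from the pieces by a geometric series, and use the linearity of this recovery to compare absolutely convex hulls. We cut each vector along its own level sets and place the pieces in orthogonal summands of a Hilbert space. The cutting is then nonlinear, but the recovery is still linear. This lets us transport the Hilbert space theorem.
\medskip

The second part concerns general $p$-smooth spaces. Recall that they have type $p$.

\begin{thm}\label{C}
Let $N\ge16$.
\begin{enumerate}
\item Let $1<p\le2$. If $X$ has type $p$ with constant $\kappa$, then
\[
\Gamma_q(X,N)\le C_p\,\kappa\,(\log N)^{1/p}.
\]
If $p<r<\infty$, then $\Gamma_q(\ell_r(\ell_p),N)\ge c_p(\log N)^{1/p-1/r}$.
\item If $2<r<\infty$, then
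\[
c\,(\log N)^{1/2-1/r}\le\Gamma_2(L_r[0,1],N)\le C_r(\log N\,\log\log N)^{1/2-1/r}.
\]
\end{enumerate}
\end{thm}

The space $\ell_r(\ell_p)$ above is $p$-smooth \cite{Fi}. Hence $p$-smoothness does not imply the convex hull inequality for any $p$, and $1/p$ is the best exponent valid for all $p$-smooth spaces. The second assertion doubles the exponent in (\ref{zz}) and shows that the new exponent is exact. We do not know whether the factor $\log\log N$ is needed.
\medskip

Section \ref{s2} collects facts about chaining. Theorems \ref{A} and \ref{B} are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the upper bounds of Theorem \ref{C}. In Section \ref{s6} we obtain the lower bounds from sums on a tree, and we determine all pairs $(\alpha,p)$ with $1<p<\infty$ for which $\Gamma_\alpha(L_p,\cdot)$ is bounded.

\section{Chaining functionals}\label{s2}

Constants $c,C$ may change from line to line. They depend only on the exponents and constants fixed in the statement at hand. We write $\aco A$ for the absolutely convex hull of $A$, with $\aco\emptyset=\{0\}$. The functional (\ref{gamma}) will be applied only to finite sets and their convex hulls.

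Clearly $\gamma_\alpha$ is monotone, homogeneous and translation invariant, and a linear map increases it by at most its norm. Moving each point of $S_n$ to a nearest point of $T$ at most doubles the distances in (\ref{gamma}). Thus the ambient space matters only up to a factor $2$. If we merely know that $\#S_n\le2^{c2^n}$ for $n\ge0$, then a shift of the index gives
\begin{equation}\label{shift}
\gamma_\alpha(T)\le C\Big(\diam T+\sup_{x\in T}\sum_{n\ge0}2^{n/\alpha}\dist(x,S_n)\Big).
\end{equation}
For two norms we have
\begin{equation}\label{two}
\gamma_\alpha(T,\|\cdot\|+\|\cdot\|')\le C\big(\gamma_\alpha(T,\|\cdot\|)+\gamma_\alpha(T,\|\cdot\|')\big).
\end{equation}
Indeed, take sequences $S_n$, $S'_n$ for the two norms. For $(s,s')\in S_n\times S_n'$ choose $z\in T$ minimizing $\|z-s\|+\|z-s'\|'$. Then $\|x-z\|+\|x-z\|'\le2(\|x-s\|+\|x-s'\|')$ for all $x\in T$. Now use (\ref{shift}) and $\diam T\le2\gamma_\alpha(T)$.
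\medskip

An \emph{$\alpha$-system} is a finite sequence $A=(A_i)_{i\ge0}$ of subsets of $X$ with
\[
\#A_i\le2^{3\cdot2^i}\qquad\text{and}\qquad\|f\|\le2^{-i/\alpha}\quad(f\in A_i).
\]
Its size is $\sum_i\#A_i$ and its hull is $K(A):=\aco\bigcup_iA_i$. The following reduction is Talagrand's representation of a chain by normalized increments; cf.\ \cite[Section 2.11]{Ta}.

\begin{lem}\label{red}
If $\gamma_\alpha(K(A))\le B$ for every $\alpha$-system in $X$ of size at most $N^2$, then $\Gamma_\alpha(X,N)\le2B$.
\end{lem}

\begin{proof}
Let $\#T\le N$ and $\gamma_\alpha(T)<1$. Choose $(S_n)$ for which all sums in (\ref{gamma}) are below $1$. We may take $S_n=T$ for $n\ge N$. Write $S_0=\{s\}$ and let $t_n\in S_n$ be nearest to $t\in T$. For $i<N$ let $A_i$ consist of the nonzero vectors $t_{i+1}-t_i$, $t\in T$, rescaled to norm $2^{-i/\alpha}$. This is an $\alpha$-system of size at most $N^2$. Since $\sum_i2^{i/\alpha}\|t_{i+1}-t_i\|\le2$, we have $\conv T\subseteq s+2K(A)$. Homogeneity finishes the proof.
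\end{proof}

The one deep result that we use is the following.

\begin{thm}[{\cite[Theorem 2.11.1]{Ta}}]
There is a universal $C$ such that $\gamma_2(\conv T)\le C\gamma_2(T)$ for every finite subset $T$ of a Hilbert space.
\end{thm}

For a $2$-system $A$, put $T=\{0\}\cup\bigcup_i\pm A_i$. Using $S_n=\{0\}\cup\bigcup_{i\le n}\pm A_i$ in (\ref{shift}) shows $\gamma_2(T)\le C$. Therefore
\begin{equation}\label{hilb}
\gamma_2(K(A))\le C\qquad\text{for every $2$-system $A$ in a Hilbert space.}
\end{equation}

In an arbitrary space, covering numbers suffice if they decay faster than at the critical rate.

\begin{lem}\label{mix}
Let $A$ be an $\alpha$-system and let $\beta>1/\alpha$. Suppose that for all $i$ and all integers $j\ge1$ the set $\aco A_i$ is covered by $2^{cj2^i}$ balls of radius $c\,2^{-i/\alpha}j^{-\beta}$. Then $\gamma_\alpha(K(A))\le C(\alpha,\beta,c)$.
\end{lem}

\begin{proof}
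Write $x\in K(A)$ as $\sum_im_ix_i$ with $x_i\in\aco A_i$, $m_i\ge0$ and $\sum m_i\le1$. Round $m_i$ up to an element of $\{1,\frac12,\dots,2^{-i}\}$ and shrink $x_i$ accordingly. Afterwards $\sum m_i\le4$.

Fix $a<1$ with $a\beta>1/\alpha$. Given $n$, drop the terms with $i>n$. For $i\le n$, replace $x_i$ by a nearest center of the covering with $j=\lceil2^{a(n-i)}\rceil$. The resulting points form a set $S_n$ with
\[
\#S_n\le(n+1)!\prod_{i\le n}2^{2c\,2^{a(n-i)}2^i}\le2^{C2^n}.
\]
Moreover,
\[
2^{n/\alpha}\dist(x,S_n)\le c\sum_{i\le n}m_i2^{-(a\beta-1/\alpha)(n-i)}+\sum_{i>n}m_i2^{-(i-n)/\alpha}.
\]
Sum over $n$ and apply (\ref{shift}).
\end{proof}

Finally, $X$ has type $p\in(1,2]$ with constant $\kappa\ge1$ if $\E\|\sum\eps_ix_i\|^p\le\kappa^p\sum\|x_i\|^p$ for independent random signs $\eps_i$. By symmetrization, independent centered random vectors then satisfy
\begin{equation}\label{type}
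\E\Big\|\sum_iY_i\Big\|^p\le(2\kappa)^p\sum_i\E\|Y_i\|^p .
\end{equation}
This gives Maurey's lemma \cite{Pi}: if $F$ is a finite subset of the unit ball, then each $x\in\aco F$ lies within $4\kappa j^{-1/q}$ of one of the at most $(2\#F+1)^j$ averages of $j$ elements of $\pm F\cup\{0\}$.

\section{Proof of Theorem \ref{A}}\label{s3}

For $r\ge2$ one has $\|x+y\|_r^2+\|x-y\|_r^2\le2\|x\|_r^2+2(r-1)\|y\|_r^2$; see \cite{BCL}. Integration gives
\[
\|x+y\|_E^2+\|x-y\|_E^2\le2\|x\|_E^2+6\|y\|_E^2,
\]
so $E$ is $2$-smooth. The unit vectors all have the same norm, and for every choice of signs
\[
\|\pm e_1\pm\dots\pm e_n\|_E^2=\int_2^4n^{2/r}\,dr=o(n).
\]
In a space isomorphic to a Hilbert space, the average over the signs would be at least $cn$. It remains to prove the convex hull inequality.
\medskip

For $m\ge2$ define $r_m$ and $k_m$ by
\[
\frac1{r_m}=\frac12-2^{-m},\qquad k_m=2^{2^m}.
\]
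Then $r_2=4$, and $r_m-r_{m+1}$ is of order $2^{-m}$. Since $\|x\|_r$ decreases in $r$,
\begin{equation}\label{disc}
c\,\|x\|_E^2\le\sum_{m\ge2}2^{-m}\|x\|_{r_m}^2\le C\|x\|_E^2 .
\end{equation}

Our first step is to localize a vector $f\in E$. List its nonzero coordinates in order of decreasing modulus. Let $f_2$ be the restriction of $f$ to the first $k_2$ of them. For $l\ge3$ let $f_l$ be the restriction to those with rank in $(k_{l-1},k_l]$. Put $Jf:=(f_l)_{l\ge2}$. For a family $\xi=(\xi_l)_{l\ge2}$ of sequences define
\[
\|\xi\|_H^2:=\sum_l2^{-l}\|\xi_l\|_2^2,\qquad D\xi:=(k_l^{1/16}\xi_l)_{l\ge2},\qquad V\xi:=\sum_l\xi_l .
\]
We view $D\xi$ as one sequence with a double index. The norm $\|\cdot\|_H$ is Hilbertian, $D$ and $V$ are linear, and $VJf=f$.

\begin{prop}\label{loc}
The following estimates hold.
\begin{enumerate}
\item $\|Jf\|_H+\|DJf\|_4\le C\|f\|_E$.
\item $\|V\xi\|_E\le C\big(\|\xi\|_H+\|D\xi\|_\infty\big)$.
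\end{enumerate}
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{pieces}
\|f_l\|_2\le2\|f\|_{r_l},\qquad\|f_l\|_\infty\le2k_l^{-1/4}\|f\|_{r_l}.
\end{equation}
The first bound is H\"older's inequality, because $k_l^{1/2-1/r_l}=2$. The second is trivial for $l=2$. For $l\ge3$ it follows from $\|f_l\|_\infty\le k_{l-1}^{-1/r_l}\|f\|_{r_l}$ and $k_{l-1}^{-1/r_l}=\sqrt2\,k_l^{-1/4}$.

Now (\ref{disc}) and (\ref{pieces}) give $\|Jf\|_H\le C\|f\|_E$. As $\|f\|_{r_l}\le C2^{l/2}\|f\|_E$, they also give
\[
\|DJf\|_4^4\le\sum_lk_l^{1/4}\|f_l\|_2^2\|f_l\|_\infty^2\le C\sum_l4^lk_l^{-1/4}\|f\|_E^4\le C\|f\|_E^4 .
\]

For the second assertion put $a_l=\max\{\|\xi_l\|_2,\,k_l^{1/16}\|\xi_l\|_\infty\}$. Since $1-2/r_m=2^{1-m}$,
\[
\|\xi_l\|_{r_m}\le\|\xi_l\|_2^{2/r_m}\|\xi_l\|_\infty^{1-2/r_m}\le a_l\,2^{-2^{l-m-3}}.
\]
Consequently
\[
2^{-m/2}\|V\xi\|_{r_m}\le\sum_l\psi(l-m)\,2^{-l/2}a_l,\qquad\psi(k):=2^{k/2}\,2^{-2^{k-3}}.
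\]
The kernel $\psi$ is summable over $\Z$. By Young's inequality and (\ref{disc}),
\[
\|V\xi\|_E^2\le C\sum_l2^{-l}a_l^2\le C\big(\|\xi\|_H^2+\|D\xi\|_\infty^2\big).\qedhere
\]
\end{proof}

The localized vectors are thus bounded in $\ell_4$, whereas their recovery only requires control in $\ell_\infty$. Our second step uses this gap.

\begin{prop}\label{gap}
Every $2$-system $A$ in $\ell_4$ satisfies $\gamma_2(K(A),\|\cdot\|_\infty)\le C$.
\end{prop}

\begin{proof}
Let $F$ be a subset of the unit ball of $\ell_4$ with $\#F\le N$, where $N\ge2$. Fix $j\ge1$ and put $\eps=j^{-5/8}$. We show that $\aco F$ is covered by $N^{Cj}$ balls of $\ell_\infty$ with radius $\eps$. The assertion then follows from Lemma \ref{mix} with $\beta=5/8$, on taking $F=2^{i/2}A_i$ and $N=2^{3\cdot2^i}$.

Let $x\in\aco F$. Since $\ell_4$ has type $2$, Maurey's lemma provides one of at most $(2N+1)^j$ points $y\in\aco F$ with $\|x-y\|_4\le Cj^{-1/2}$. Round each coordinate of $(x-y)/\eps$ toward zero to obtain an integer vector $v$. Then $\|x-y-\eps v\|_\infty\le\eps$ and
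\[
\|v\|_1\le\|v\|_4^4\le C\eps^{-4}j^{-2}=C\sqrt j .
\]
Wherever $v$ is nonzero, $x$ or $y$ has modulus at least $\eps/2$, and hence so does some element of $F$. There are at most $16N\eps^{-4}=16Nj^{5/2}$ such coordinates. The number of possible $v$ is therefore at most
\[
(32Nj^{5/2}+1)^{C\sqrt j}\le N^{C'j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $A$ be a $2$-system in $E$ and put $\Xi=\aco\bigcup_iJ(A_i)$. Then $V\Xi=K(A)$. By the first part of Proposition \ref{loc}, after division by a constant, $(J(A_i))_i$ is a $2$-system for $\|\cdot\|_H$ and $(DJ(A_i))_i$ is a $2$-system in $\ell_4$. Hence (\ref{hilb}) and Proposition \ref{gap} give
\[
\gamma_2(\Xi,\|\cdot\|_H)\le C,\qquad\gamma_2(\Xi,\|D\,\cdot\,\|_\infty)\le C .
\]
By (\ref{two}) and the second part of Proposition \ref{loc}, $\gamma_2(K(A))\le C$. Lemma \ref{red} now applies.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s4}

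We set up the localization for all $1<p<\infty$, because it is needed again in Section \ref{s5}. Only finitely many functions are involved, so we may assume that $(\Omega,\mu)$ is $\sigma$-finite. Write functions on $\Omega\times\Z$ as $\xi=(\xi_l)_{l\in\Z}$ and define a measure $\nu$ by $\int\xi\,d\nu=\sum_l2^{lp}\int\xi_l\,d\mu$. For $g\in L_p(\mu)$ we now put
\[
(Jg)_l:=2^{-l}g\,\on_{\{2^{l-1}<|g|\le2^l\}},\qquad V\xi:=\sum_{l\in\Z}2^l\xi_l .
\]
These definitions give
\begin{equation}\label{J}
VJg=g,\qquad|Jg|\le1,\qquad\nu\{Jg\ne0\}\le2^p\|g\|_p^p .
\end{equation}

\begin{lem}\label{sum}
Let $1\le a<p<b<\infty$ and $1/p=(1-\theta)/a+\theta/b$. For $\xi\in L_a(\nu)\cap L_b(\nu)$,
\[
\|V\xi\|_{L_p(\mu)}\le\Big(\frac1{1-2^{1-p/a}}+\frac1{1-2^{p/b-1}}\Big)\|\xi\|_{L_a(\nu)}^{1-\theta}\|\xi\|_{L_b(\nu)}^\theta .
\]
\end{lem}

\begin{proof}
For $s\in\{a,b\}$ let $U_s=(\sum_l2^{lp}|\xi_l|^s)^{1/s}$, so that $\|U_s\|_{L_s(\mu)}=\|\xi\|_{L_s(\nu)}$. Pointwise on $\Omega$,
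\[
2^l|\xi_l|\le\min\big\{2^{l(1-p/a)}U_a,\ 2^{l(1-p/b)}U_b\big\}.
\]
The first expression decreases geometrically in $l$ and the second increases geometrically. At the real value of $l$ where they meet, both equal $U_a^{1-\theta}U_b^\theta$. Sum the two geometric series and apply H\"older's inequality.
\end{proof}

For the rest of this section let $1<p<2$. With $a=1$ and $b=2$ we have $\theta=2/q$. Hence, for $\tau>0$ and $m\ge0$,
\begin{equation}\label{flat}
\|\xi\|_1\le m,\quad\|\xi\|_2^2\le\tau m\qquad\Longrightarrow\qquad\|V\xi\|_p\le C\tau^{1/q}m^{1/p}.
\end{equation}
An approximation in $L_2(\nu)$ need not be good in $L_1(\nu)$. We repair this by discarding its small values. The next lemma shows that the extra errors are summable over all dyadic thresholds.

\begin{lem}\label{thr}
Let $\xi\in L_2(\nu)$ with $\|\xi\|_1\le1$. There are numbers $u_j\ge0$, $j\in\Z$, with $\sum_ju_j^p\le C$, such that for all $y\in L_2(\nu)$ and $\tau=2^{-j}$,
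\[
\big\|V\xi-V(y\on_{\{|y|>\tau\}})\big\|_p\le C\tau^{1/q}\Big[\Big(\frac{\|\xi-y\|_2^2}\tau\Big)^{1/p}+u_j\Big].
\]
\end{lem}

\begin{proof}
Put $I_k=\{2^{-k-1}<|\xi|\le2^{-k}\}$, $m_k=\int_{I_k}|\xi|\,d\nu$ and
\[
u_j:=\sum_{k\in\Z}2^{-|k-j|/q}m_k^{1/p}.
\]
Young's inequality gives $\sum u_j^p\le C\sum m_k\le C$.

Let $\delta=\|\xi-y\|_2$ and $\zeta=\xi-y\on_{\{|y|>\tau\}}$. Set
\[
G=\{|y|>\tau\}\cup\{|\xi|>\tau\},\qquad m=\tau\,\nu\{|\xi|>\tau/2\}+\delta^2/\tau .
\]
On $G$ either $|\xi|>\tau/2$ or $|\xi-y|>\tau/2$, so $\tau\nu(G)\le4m$. Since $|\zeta|\le|\xi-y|+\tau$,
\[
\|\zeta\on_G\|_2^2\le2\delta^2+2\tau^2\nu(G)\le10\tau m,\qquad
\|\zeta\on_G\|_1\le\nu(G)^{1/2}\|\zeta\on_G\|_2\le10m .
\]
By (\ref{flat}), $\|V(\zeta\on_G)\|_p\le C\tau^{1/q}m^{1/p}$. Furthermore, $\tau\nu\{|\xi|>\tau/2\}\le2\sum_{k\le j}2^{k-j}m_k$. As $1/p\ge1/q$, this gives $m^{1/p}\le(\delta^2/\tau)^{1/p}+2u_j$.

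Outside $G$ we have $\zeta=\xi$ and $|\xi|\le\tau$. Apply (\ref{flat}) to each $\xi\on_{I_k\setminus G}$, $k\ge j$, with parameters $2^{-k}$ and $m_k$. We obtain
\[
\|V(\zeta\on_{G^c})\|_p\le C\sum_{k\ge j}2^{-k/q}m_k^{1/p}\le C\tau^{1/q}u_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $A$ be a $q$-system in $L_p(\mu)$. For $f\in A_i$ define $\tilde f=2^{-i}J(2^if)$. Since $p-p/q=1$, (\ref{J}) shows that $|\tilde f|\le2^{-i}$ and $\nu\{\tilde f\ne0\}\le4\cdot2^i$. Thus
\[
V\tilde f=f,\qquad\|\tilde f\|_1\le4,\qquad\|\tilde f\|_2\le2\cdot2^{-i/2}.
\]
The functions $\tilde f/4$ form a $2$-system in $L_2(\nu)$. Its hull $\Xi$ lies in the unit ball of $L_1(\nu)$, and $K(A)=4V\Xi$. By (\ref{hilb}) there are sets $S_n\subseteq L_2(\nu)$ with $\#S_n\le2^{2^n}$ and
\[
\sum_n2^{n/2}\dist(\xi,S_n)\le C\qquad(\xi\in\Xi).
\]

We choose the thresholds separately for each $\xi\in\Xi$. Put
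\[
w_n:=2^{-n/2}+\sum_{k\ge0}2^{-|n-k|/2}\,2^{k/2}\dist(\xi,S_k).
\]
Then
\[
\sum_nw_n\le C,\qquad w_{n+1}\le\sqrt2\,w_n,\qquad\dist(\xi,S_n)\le2^{-n/2}w_n .
\]
Define $\tau_n=2^{-j_n}$, $j_n\in\Z$, by $\tau_n\le2^{-n}w_n<2\tau_n$. We have $j_{n+1}\ge j_n$ and $j_{n+2}>j_n$, so $(j_n)$ takes each value at most twice. Also $2^{-n/2}\le w_n\le C$. Hence $\tau_n$ belongs to a set $Q_n$ of at most $C(n+1)$ numbers which does not depend on $\xi$. The sets
\[
S_n':=\big\{V(y\on_{\{|y|>\tau\}}):\ y\in S_n,\ \tau\in Q_n\big\}\subseteq L_p(\mu)
\]
therefore have at most $2^{C2^n}$ elements.

Apply Lemma \ref{thr} with $\tau=\tau_n$ and with $y\in S_n$ nearest to $\xi$. Since $\|\xi-y\|_2^2/\tau_n\le2w_n$ and $2^n\tau_n\le w_n$, we get
\[
2^{n/q}\dist(V\xi,S_n')\le C\big(w_n+w_n^{1/q}u_{j_n}\big).
\]
By H\"older's inequality,
\[
\sum_nw_n^{1/q}u_{j_n}\le\Big(\sum_nw_n\Big)^{1/q}\Big(2\sum_ju_j^p\Big)^{1/p}\le C .
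\]
Now (\ref{shift}) gives $\gamma_q(K(A))\le C$, and Lemma \ref{red} completes the proof.
\end{proof}

\begin{remark}
Together with the proof of Lemma \ref{red}, this describes $\gamma_q$ in $L_p$ geometrically. Up to factors depending on $p$, $\gamma_q(T)$ is the infimum of all $t>0$ such that a translate of $T$ lies in $tK(A)$ for some $q$-system $A$.
\end{remark}

\section{General spaces of type $p$}\label{s5}

Without further structure, an entropy potential still controls the $q$-th powers of the terms in (\ref{gamma}). Telescoping a convex functional over the scales is in the spirit of van Handel's interpolation method \cite{vH}; see also \cite{BIK} for entropic descent in the restricted isometry problem.

\begin{prop}\label{typep}
Let $X$ have type $p\in(1,2]$ with constant $\kappa$. Every $q$-system $A$ in $X$ of size at most $M$, $M\ge2$, satisfies
\[
\gamma_q(K(A))\le C_p\,\kappa\,(\log M)^{1/p}.
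\]
\end{prop}

We first fix some notation. Let $F$ be the formal disjoint union of all $A_i$ and $-A_i$. For $f\in\pm A_i$ put $L_f=2^i$ and $\pi_f=2^{-5L_f}$, so that $\sum_f\pi_f\le1$. Let $\Lambda$ be the set of $\lambda\in[0,1]^F$ with $\sum\lambda_f\le1$. Then $K(A)$ consists of the points $x_\lambda=\sum\lambda_ff$, $\lambda\in\Lambda$. Define
\[
\Phi(\lambda):=\sum_f\frac{\lambda_f+\pi_f}{L_f}\log\Big(1+\frac{\lambda_f}{\pi_f}\Big).
\]
This function is smooth and strictly convex. Since $\log(1+1/\pi_f)\le5L_f$, we have $0\le\Phi\le10$ on $\Lambda$. Put
\begin{align*}
\Delta(\lambda,\eta)&:=\Phi(\lambda)-\Phi(\eta)-\langle\nabla\Phi(\eta),\lambda-\eta\rangle\\
&\phantom{:}=\sum_f\frac1{L_f}\Big[(\lambda_f+\pi_f)\log\frac{\lambda_f+\pi_f}{\eta_f+\pi_f}-\lambda_f+\eta_f\Big].
\end{align*}
The next lemma is a Poisson version of the change of measure behind the dual Sudakov inequality \cite[Section 3.3]{LT}.

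\begin{lem}\label{poi}
Let $\eta\in\Lambda$, $\eps>0$ and $s=(48\kappa/\eps)^q$. For each integer $b\ge1$, the set $\{x_\lambda:\lambda\in\Lambda,\ s\Delta(\lambda,\eta)\le b\}$ has an $\eps$-net of at most $32^b$ points.
\end{lem}

\begin{proof}
Let $P_\lambda$ be the law of independent Poisson variables $Z_f$ with means $s(\lambda_f+\pi_f)/L_f$. Under $P_\lambda$ the vector
\[
Y=\sum_f(L_fZ_f/s-\pi_f)f
\]
has mean $x_\lambda$. A Poisson variable satisfies $\E|Z-\E Z|^p\le\E|Z-\E Z|+\E|Z-\E Z|^2\le3\E Z$. Also $L_f^p\|f\|^p\le L_f$. Thus (\ref{type}) gives
\[
\E_\lambda\|Y-x_\lambda\|^p\le6(2\kappa)^ps^{1-p},\qquad\text{whence}\qquad\E_\lambda\|Y-x_\lambda\|\le12\kappa s^{-1/q}=\eps/4 .
\]
So the event $G_\lambda=\{\|Y-x_\lambda\|<\eps/2\}$ has $P_\lambda(G_\lambda)\ge1/2$.

The relative entropy of $P_\lambda$ with respect to $P_\eta$ equals $s\Delta(\lambda,\eta)$. Restricting both laws to the partition $\{G_\lambda,G_\lambda^c\}$ yields
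\[
s\Delta(\lambda,\eta)\ge P_\lambda(G_\lambda)\log\frac1{P_\eta(G_\lambda)}-\log2 .
\]
If the left side is at most $b$, then $P_\eta(G_\lambda)\ge e^{-2b}/4\ge32^{-b}$. For $\eps$-separated points $x_\lambda$ the events $G_\lambda$ are disjoint. A maximal $\eps$-separated subset is therefore the required net.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typep}]
For $x\in K(A)$ and $j\in\Z$ put
\[
\phi_j=\min\{\Phi(\lambda):\lambda\in\Lambda,\ \|x_\lambda-x\|\le2^{-j}\}.
\]
This sequence is nondecreasing with values in $[0,10]$. For $j\ge1$ set
\[
s_j=(96\kappa2^j)^q,\qquad b_j=1+\lfloor s_j(\phi_{j+1}-\phi_{j-3})\rfloor .
\]
Telescoping gives
\begin{equation}\label{budget}
\sum_{j\ge1}2^{-jq}b_j\le C\kappa^q .
\end{equation}

We construct points $y_j$ with $\|x-y_j\|\le2^{-j}$, starting from $y_0=0$. Given $y_{j-1}$, let $\eta$ minimize $\Phi$ on the convex set
\[
\Lambda'=\{\lambda\in\Lambda:\|x_\lambda-y_{j-1}\|\le2^{2-j}\}.
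\]
The point $\eta$ depends only on $j$ and $y_{j-1}$. Since $\|x_\eta-x\|\le2^{3-j}$, we have $\Phi(\eta)\ge\phi_{j-3}$. The point $\lambda$ attaining $\phi_{j+1}$ lies in $\Lambda'$, so $\langle\nabla\Phi(\eta),\lambda-\eta\rangle\ge0$. Hence
\[
s_j\Delta(\lambda,\eta)\le s_j(\phi_{j+1}-\phi_{j-3})\le b_j .
\]
Lemma \ref{poi} with $\eps=2^{-j-1}$ supplies a net of at most $32^{b_j}$ points. We fix one such net for each triple $(j,y_{j-1},b_j)$, independently of $x$. Choose $y_j$ in it within $2^{-j-1}$ of $x_\lambda$. Then $\|x-y_j\|\le2^{-j}$.

Put $R_0=0$ and $R_j=b_1+\dots+b_j$. Let $S_n$ consist of all points $y_j$, over all $x$ and $j$, for which $R_j\le2^n$. A point $y_j$ is determined by $b_1,\dots,b_j$ and by the successive choices in the nets. Hence at most $2^{R-1}32^R$ points arise with $R_j=R\ge1$, and $\#S_n\le2^{7\cdot2^n}$. If $R_j\le2^n<R_{j+1}$, then $\dist(x,S_n)\le2^{-j}$. By (\ref{budget}),
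\begin{equation}\label{qsum}
\sum_{n\ge0}2^n\dist(x,S_n)^q\le2\sum_{j\ge0}2^{-jq}R_{j+1}\le C\sum_{j\ge1}2^{-jq}b_j\le C\kappa^q .
\end{equation}

Let $n_0=\lceil2\log_2M\rceil$. H\"older's inequality and (\ref{qsum}) give
\[
\sum_{n\le n_0}2^{n/q}\dist(x,S_n)\le C\kappa\,(n_0+1)^{1/p}.
\]
For $n>n_0$ replace $S_n$ by a $2^{-n}$-net of $K(A)$. This set lies in a unit ball of dimension at most $M\le2^{n/2}$, so $(3\cdot2^n)^M\le2^{3\cdot2^n}$ points suffice. These levels contribute at most $\sum_n2^{n/q-n}\le C$. Now apply (\ref{shift}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, upper bounds]
The first upper bound follows from Proposition \ref{typep} and Lemma \ref{red}.

For the second, let $A$ be a $2$-system of size at most $N^2$ in $L_r$. Use $\nu$, $J$ and $V$ from Section \ref{s4} with $r$ in place of $p$. For $f\in A_i$ put $\tilde f=2^{-i/2}J(2^{i/2}f)$, and let $\Xi$ be the absolutely convex hull of these functions. By (\ref{J}), $V\Xi=K(A)$ and
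\[
\|\tilde f\|_{L_s(\nu)}\le2^{r/2}\,2^{-i/2}\qquad\text{for all }s\ge2 .
\]
Take $b=2r+\log\log N$ and $t=(b\log N)^{1/2}$. The type $2$ constant of $L_b$ is at most $\sqrt b$. Hence (\ref{hilb}) and Proposition \ref{typep} give
\[
\gamma_2(\Xi,\|\cdot\|_2)\le C_r,\qquad\gamma_2(\Xi,\|\cdot\|_b)\le C_r\,t .
\]
Define $\theta$ by $1/r=(1-\theta)/2+\theta/b$. Since $b\ge2r$, the constant in Lemma \ref{sum} is bounded in terms of $r$ alone, and
\[
\|V\xi\|_r\le C_r\|\xi\|_2^{1-\theta}\|\xi\|_b^\theta\le C_r\,t^\theta\big(\|\xi\|_2+t^{-1}\|\xi\|_b\big).
\]
By (\ref{two}), $\gamma_2(K(A))\le C_r(b\log N)^{\theta/2}$. Finally, $\theta/2=1/2-1/r+\theta/b$ and $(b\log N)^{1/b}\le e^2$. Lemma \ref{red} gives the assertion.
\end{proof}

\section{Sums along the branches of a tree}\label{s6}

Zhang and Zhao obtain (\ref{zz}) from a product of simplices, with one factor for each scale. For $h$ scales their set has $\exp(ch^2)$ points. By nesting the simplices along a tree we need only $4^h$ points. The lower bound then comes from a choice made level by level, as in the construction of a large branch in \cite[Theorem 6.1]{LL}.

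Let $1<p\le2$, $p\le r<\infty$ and $h\ge4$. Consider the rooted tree of height $h$ in which every vertex other than a leaf has four offspring. For a function $x$ on the non-root vertices, let $x^{(j)}$ be its restriction to level $j$, and set
\[
\|x\|=\Big(\sum_{j=1}^h\|x^{(j)}\|_p^r\Big)^{1/r}.
\]
This defines a subspace of $\ell_r(\ell_p)$. For each leaf $t$ let $x_t=\sum_{v\preceq t}e_v$, the sum being over the non-root vertices of the branch ending at $t$. Let $T_h$ be the set of these $4^h$ vectors.

\begin{prop}\label{tree}
For every $\alpha\ge1$,
\[
\gamma_\alpha(T_h)\le C_\alpha h^{1/r+1/\alpha},\qquad
\gamma_\alpha(\conv T_h)\ge\frac1{12}\sum_{n=0}^{h-4}2^{n(1/\alpha-1/q)} .
\]
\end{prop}

\begin{proof}
Each $x_t$ has norm $h^{1/r}$. For the first bound take $S_n=\{0\}$ if $2^n<2h$, and $S_n=T_h$ otherwise.

For the second, let $(S_n)$ be any sequence admitted in (\ref{gamma}). Split the offspring of each vertex into two pairs. Let $B_0$ consist of the root, and form $B_{j+1}$ by selecting one pair for each vertex of $B_j$. Whatever the selections, the average $x$ of the $x_t$, $t\in B_h$, lies in $\conv T_h$ and satisfies $x^{(j)}=2^{-j}\on_{B_j}$.

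Choose $B_1,B_2,B_3$ arbitrarily. Suppose that $B_j$ has been chosen, $3\le j<h$, and put $m=2^j$. The choices for $B_{j+1}$ correspond to the words in $\{0,1\}^m$. If two words differ in at least $m/4$ places, the resulting vectors $x^{(j+1)}$ differ by $2^{-j-1}$ in at least $m$ coordinates. Their $\ell_p$-distance is then at least $\frac122^{-j/q}$.

The words whose vectors lie in a given open $\ell_p$-ball of radius $\frac142^{-j/q}$ thus have mutual Hamming distances below $m/4$. By Hoeffding's inequality, they form a proportion at most $e^{-m/8}$ of all words. Since $\#S_{j-3}\le2^{m/8}<e^{m/8}$, we can choose $B_{j+1}$ so that
\[
\|x^{(j+1)}-y^{(j+1)}\|_p\ge\tfrac14\,2^{-j/q}\qquad\text{for all }y\in S_{j-3}.
\]
Later choices do not change $x^{(j+1)}$. Because $q\ge2$, the final point satisfies
\[
\dist(x,S_n)\ge\tfrac14\,2^{-(n+3)/q}\ge\tfrac1{12}\,2^{-n/q},\qquad0\le n\le h-4 .\qedhere
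\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, lower bounds]
As $\Gamma_\alpha\ge1$, we may assume $N\ge4^4$. Take $h=\lfloor\log_4N\rfloor$ and $\alpha=q$. Proposition \ref{tree} gives
\[
\Gamma_q(\ell_r(\ell_p),N)\ge c\,h^{1-1/r-1/q}=c\,h^{1/p-1/r}.
\]
The space $\ell_r(\ell_2)$ embeds isometrically into $L_r[0,1]$, by taking Gaussian sequences on disjoint intervals. So the case $p=2$ yields the lower bound in the second assertion.
\end{proof}

Combining our results settles the convex hull inequality for every index in the reflexive Lebesgue spaces.

\begin{cor}
Let $1<p<\infty$ and $1\le\alpha<\infty$. Then $\sup_N\Gamma_\alpha(L_p[0,1],N)<\infty$ if and only if
\[
p\le2\ \text{ and }\ \alpha\ge\frac p{p-1},\qquad\text{or}\qquad p>2\ \text{ and }\ \alpha>2 .
\]
\end{cor}

\begin{proof}
Put $s=\min\{p,2\}$ and $s'=s/(s-1)$. The space $L_p[0,1]$ has type $s$ and contains $\ell_s$ isometrically. If $\alpha>s'$, Maurey's lemma verifies the hypothesis of Lemma \ref{mix} with $\beta=1/s'$, and Lemma \ref{red} gives boundedness. If $\alpha<s'$, apply Proposition \ref{tree} with both exponents equal to $s$; the ratio grows exponentially in $h$. If $\alpha=s'$, use Theorem \ref{B} for $p<2$, Talagrand's theorem for $p=2$, and Theorem \ref{C} for $p>2$.
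\end{proof}

\begin{remark}
The first case of this proof works in every space of type $s$. At the critical index, however, smoothness does not decide the matter. For $1<p<2$ both $\ell_p$ and $\ell_2(\ell_p)$ are $p$-smooth, and $\Gamma_q$ is bounded only for the former. We do not have an intrinsic description of all spaces with bounded $\Gamma_q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, \emph{Invent. Math.} 115 (1994), 463--482.

\bibitem{BIK} W. Burstein, A. Iosevich and B. Krause, Fourier ratio and restricted isometry via entropic descent, arXiv:2609.22568 (2026).

\bibitem{CKP} B. Carl, I. Kyrezi and A. Pajor, Metric entropy of convex hulls in Banach spaces, \emph{J. London Math. Soc.} 60 (1999), 871--896.

\bibitem{CS} J. Creutzig and I. Steinwart, Metric entropy of convex hulls in type $p$ spaces---the critical case, \emph{Proc. Amer. Math. Soc.} 130 (2002), 733--743.

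\bibitem{Fi} T. Figiel, On the moduli of convexity and smoothness, \emph{Studia Math.} 56 (1976), 121--155.

\bibitem{Ga} F. Gao, Metric entropy of convex hulls, \emph{Israel J. Math.} 123 (2001), 359--364.

\bibitem{vH} R. van Handel, Chaining, interpolation, and convexity, \emph{J. Eur. Math. Soc.} 20 (2018), 2413--2435.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LL} M. Lifshits and W. Linde, Random Gaussian sums on trees, \emph{Electron. J. Probab.} 16 (2011), 739--763.

\bibitem{Pi} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Exp. V, \'Ecole Polytechnique, Palaiseau.

\bibitem{Ta} M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd ed., Springer, 2021.

\bibitem{ZZ} H. W. J. Zhang and C. Zhao, Convex-hull instability of the $\gamma_2$-functional in $L^p$, arXiv:2609.06614 (2026).

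\end{thebibliography}
\end{document}
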